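\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Simple Welfare Guarantee for First Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{HTW18} showed that with independent values, every Bayes-Nash equilibrium of the first-price auction attains a $.743$-fraction of the optimal welfare. We give a short, self-contained proof of their theorem, with the constant $3/4$. Their proof ends in a numerical optimization, and the later proofs of the tight constant $1-1/e^2$ rest on a structure theory for equilibrium bid distributions. Ours needs neither. It combines two best-response inequalities with the fact that $s(1-s)\le 1/4$, and it shows that the guarantee holds even conditioned on the selling price.
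\end{abstract}

\section{Introduction}

In a first-price auction, agents with different value distributions shade their bids by different amounts, so the item may go to an agent who does not value it most. \citet{ST13} proved that equilibrium welfare is nevertheless at least a $(1-1/e)$-fraction of the optimum. For independent values, \citet{HTW18} raised the fraction to $.743$, and \citet{JL23} found its exact worst case, $1-1/e^2\approx .865$.

The $1-1/e$ bound can be taught in a few minutes. The known ways of going beyond it take considerably more work. This note gives a proof from first principles, a little over a page long, of the following strengthening of the theorem of Hoy, Taggart, and Wang.

\begin{theorem}\label{thm:main}
In any Bayes-Nash equilibrium of the first-price auction with independent values, the winner $i^*$ and the price $p$ satisfy
\[
\E[v_{i^*}\mid p]\;\ge\;\tfrac34\,\E[\max\nolimits_i v_i\mid p]\qquad\text{almost surely.}
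\]
In particular, the expected welfare is at least a $3/4>.743$ fraction of the optimal welfare.
\end{theorem}

The theorem allows arbitrary value distributions, mixed strategies, and any rule for breaking ties among bids. We do not recover $1-1/e^2$: for a guarantee conditioned on the price, $3/4$ is the best possible constant.

\subsection{Approach}

Fix the price. Let $m$ be the largest value at which some agent would bid below this price, and let $s$ be the conditional probability that this agent is the winner. When she wins, the item is allocated correctly. The main step is to show that when someone else wins, the winner's value is at least $(1-s)m$. So the auction loses at most $sm$, and does so with probability at most $1-s$. The expected loss is at most $m/4$, while the expected welfare is at least $3m/4$.

\subsection{Structure}

Section~\ref{sec:related} compares the argument with earlier proofs, and Section~\ref{sec:prelims} sets up the model. Section~\ref{sec:warmup} illustrates the idea in a differentiable special case and may be skipped. Section~\ref{sec:misalloc} bounds the winner's value, and Section~\ref{sec:mainproof} deduces Theorem~\ref{thm:main}.

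\section{Related Work}\label{sec:related}

The inefficiency of asymmetric first-price auctions goes back to \citet{V61}. The $1-1/e$ guarantee comes from the smoothness method, surveyed by \citet{RST17}. It is tight for correlated values \citep{S14}, so a better bound has to use independence. We know of three earlier proofs that reach $.743$.

\citet{HTW18} condition on the identity and value of the highest-valued agent. They bound her conditional threshold bid, convert this into a bound on the winner's value, and integrate over threshold quantiles. Their constant comes from numerically minimizing an average, over value quantiles, of a function that is itself defined by a minimization.

\citet{JL23} develop a structure theory for equilibria, reduce an arbitrary instance to a worst-case family, and solve a variational problem. \citet{CJLT26} replace the reductions and the variational problem by a short argument, but keep the structure theory. Their Propositions~2--4 import the absolute continuity of the bid distributions, the positivity of the competing bid densities, the formula for values in terms of bids, the monotonicity of a surrogate bid-to-value map, and efficiency at the lowest winning bid. They then decouple the highest value from the price by stochastic dominance, and integrate over prices using a specially chosen potential function.

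Our proof shares ideas with all three. The two deviations in Lemma~\ref{lem:key}, in which a winner and a loser each consider the other's bid, are those of \citet[Lemma~6]{HTW18}. Inequality~\eqref{eq:down} is a finite-difference form of Jin and Lu's lower bound on values by their surrogate map. Splitting the loss by the winning bid, and singling out the strongest agent at each bid, appear in \citet[Lemma~5]{CJLT26}. What we add is a bound on the winner's value in terms of a \emph{conditional probability of winning}. This probability exists in every equilibrium, which removes the need for the structure theory. It also settles the comparison at each price separately, which removes the decoupling, the potential function, and the numerical work.

\section{Technical Preliminaries}\label{sec:prelims}

There are $n$ agents and one item. Agent $i$ has value $v_i\ge0$ and chooses a bid $b_i\ge0$, possibly using private randomness. The values are independent, so the pairs $(v_i,b_i)$ are independent across agents. A highest bidder $i^*$ wins and pays $p=\max_i b_i$. Ties are broken by any fixed, possibly random, rule that sees only the bids. Let $\tilde x_i(b)$ be the probability that $i$ wins if she bids $b$. The strategies form a \emph{Bayes-Nash equilibrium} if, almost surely, each $b_i$ maximizes $(v_i-b)\tilde x_i(b)$ over $b\ge0$. We fix one equilibrium throughout. Its welfare is $\E[v_{i^*}]$, and the optimal welfare is $\E[\max_i v_i]$.

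Let $B_i$ be the CDF of $b_i$. By independence, $B_{-i}=\prod_{j\ne i}B_j$ is the CDF of the highest bid facing $i$, and $B=B_iB_{-i}$ is the CDF of $p$. Call a value-bid pair $(v,b)$ \emph{optimal for $i$} if $B_{-i}(b)>0$ and
\begin{equation}\label{eq:opt}
(v-b)B_{-i}(b)\;\ge\;(v-c)B_{-i}(c)\qquad\text{for all }c\ge0.
\end{equation}
Thus $b$ would be a best response at value $v$ if $i$ won all ties. Taking $c=v$ shows that $b\le v$. The next lemma records the standard facts that bids are monotone and that ties do no harm.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $(v,b)$ and $(v',b')$ are optimal for $i$ and $b<b'$, then $v\le v'$.

\textup{(b)} Almost surely, $(v_{i^*},p)$ is optimal for $i^*$, and every agent $i$ with $v_i>v_{i^*}$ has $b_i<p$ and $(v_i,b_i)$ optimal for $i$.
\end{lemma}

\begin{proof}
(a) Put $x=B_{-i}(b)$ and $x'=B_{-i}(b')\ge x$. By \eqref{eq:opt}, $v(x'-x)\le b'x'-bx\le v'(x'-x)$. The middle term is positive, so $x'>x$ and $v\le v'$.

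(b) Let $u_i=(v_i-b_i)\tilde x_i(b_i)$. Agent $i$ could bid $0$, or just above any $c$, so $u_i\ge0$ and $u_i\ge(v_i-c)B_{-i}(c)$. Since $\tilde x_i\le B_{-i}$, the pair $(v_i,b_i)$ satisfies \eqref{eq:opt} whenever $v_i\ge b_i$. If $v_i>b_i$, then taking $c=b_i$ also gives $\tilde x_i(b_i)=B_{-i}(b_i)$, so $i$ loses a tie with probability zero.

Almost surely, $\tilde x_{i^*}(p)>0$ and $B(p)>0$. Then $u_{i^*}\ge0$ gives $v_{i^*}\ge p$, so the winner's pair is optimal. An agent with $v_i>v_{i^*}$ is a loser with $v_i>p\ge b_i$. Hence $b_i<p$ and \eqref{eq:opt} holds, and taking $c=p$ there shows that $B_{-i}(b_i)>0$.
\end{proof}

Finally, let $s_i(t)=\Pr[i^*=i\mid p=t]$ be agent $i$'s \emph{share} of the wins at price $t$. The only outside result we use is Lebesgue's differentiation theorem. It gives, for almost every $t$ under the distribution of $p$,
\begin{equation}\label{eq:leb}
s_i(t)=\lim_{a\uparrow t}\Pr[i^*=i\mid a<p\le t],
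\end{equation}
where the conditioning events have positive probability. This holds for any event and any real random variable. Appendix~\ref{app} recalls the change of variables from the textbook statement.

\section{Warmup: The Differentiable Case}\label{sec:warmup}

For this section only, suppose that the bid CDFs are differentiable and that each agent $j$ bids $t$ at exactly one value $w_j$. Put $h_j=B_j'(t)/B_j(t)$ and $h=\sum_j h_j$. Agent $j$'s share at price $t$ is $h_j/h$, and her first-order condition reads $w_j-t=1/(h-h_j)$. Let $m=w_k$ be the largest of these values and let $s=h_k/h$. Then for every $j$,
\[
w_j-t\;\ge\;1/h\;=\;(1-s)(m-t),\qquad\text{so}\qquad w_j\ge(1-s)m.
\]
Given $p=t$, no agent has value above $m$, and the winner's expected value is at least $sm+(1-s)^2m\ge\frac34m$.

\paragraph{Discussion:}
This calculation does not prove the theorem, since bid distributions can have atoms and gaps. However, its conclusion $w_j\ge(1-s)m$ mentions no densities. We now derive that conclusion for every equilibrium by comparing two bids instead of differentiating.

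\section{A Value Lower Bound for the Winner}\label{sec:misalloc}

Suppose agent $i$ declines to raise her bid to $t$, while agent $j$ declines to lower hers from $t$. Their values can be far apart in $i$'s favor only if most of the competition between the two bids comes from $i$ herself.

\begin{lemma}\label{lem:key}
Let $(v,b)$ be optimal for $i$, let $(w,t)$ be optimal for any agent $j$, and let $b\le a<t$. Then
\begin{equation}\label{eq:key}
w\,\Pr[a<p\le t]\;\ge\;v\,\Pr[i^*\ne i,\ a<p\le t].
\end{equation}
\end{lemma}

\begin{proof}
First let $a=b$. Agent $i$ does not gain by moving up to $t$, so $(v-a)B_{-i}(a)\ge(v-t)B_{-i}(t)$. If she loses at a price in $(a,t]$, then $b_i\le t$ and the highest competing bid lies in $(a,t]$. Hence
\begin{equation}\label{eq:up}
(v-a)\Pr[i^*\ne i,\ a<p\le t]\;\le\;(v-a)B_i(t)\bigl(B_{-i}(t)-B_{-i}(a)\bigr)\;\le\;(t-a)B(t).
\end{equation}
Agent $j$ does not gain by moving down to $a$, so $(w-t)B_{-j}(t)\ge(w-a)B_{-j}(a)\ge0$. Multiplying by $B_j(t)\ge B_j(a)$ gives $(w-t)B(t)\ge(w-a)B(a)$, that is,
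\begin{equation}\label{eq:down}
(t-a)B(t)\;\le\;(w-a)\Pr[a<p\le t].
\end{equation}
Chain \eqref{eq:up} and \eqref{eq:down}, and add $a\Pr[i^*\ne i,\ a<p\le t]\le a\Pr[a<p\le t]$. The result is \eqref{eq:key}.

For general $a$, we move $b$ up as close to $a$ as we can. Assume $v>w$, since otherwise \eqref{eq:key} is trivial. Let $C\ni b$ be the set of bids in $[b,a]$ that occur in optimal pairs for $i$. By Lemma~\ref{lem:basic}(a), each $c\in C$ occurs with a value at least $v$. So the first case gives \eqref{eq:key} with $c$ in place of $a$, and rearranging,
\[
(v-w)\Pr[a<p\le t]\;\le\;(v-w)\Pr[c<p\le t]\;\le\;v\Pr[i^*=i,\ c<p\le t].
\]
Take $c=\max C$ if it exists, and otherwise let $c\uparrow\sup C$ within $C$. In the limit, the part $(c,a]$ of the interval contains no point of $C$, so by Lemma~\ref{lem:basic}(b) agent $i$ wins there with probability zero. The right side therefore becomes $v\Pr[i^*=i,\ a<p\le t]$, which gives \eqref{eq:key}.
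\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each agent $i$, define the nondecreasing function
\[
m_i(t)=\sup\{v:\ (v,b)\text{ is optimal for $i$ for some }b<t\},\qquad \sup\emptyset=0.
\]
Let $k$ be the first agent maximizing $m_k(p)$, and write $m=m_k(p)$ and $s=s_k(p)$. All three are functions of $p$ alone. Almost surely the winner's pair $(v_{i^*},p)$ is optimal, and the following hold.
\begin{enumerate}
\item[(i)] Any value greater than $v_{i^*}$ held by an agent is at most $m$, by Lemma~\ref{lem:basic}(b).
\item[(ii)] If $i^*=k$, then $v_{i^*}\ge m$, by Lemma~\ref{lem:basic}(a).
\item[(iii)] If $i^*\ne k$, then $v_{i^*}\ge(1-s)m$. Indeed, take any $(v,b)$ optimal for $k$ with $b<p$, and apply Lemma~\ref{lem:key} with $(w,t)$ equal to the winner's realized pair. Dividing \eqref{eq:key} by $\Pr[a<p\le t]$ and letting $a\uparrow t$ gives $v_{i^*}\ge(1-s)v$, by \eqref{eq:leb}. Now take the supremum over $v$.
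\end{enumerate}
In case (iii) we have $s<1$ almost surely, so $m$ is finite in both cases.

Condition on $p$. With probability $s$, agent $k$ wins. Then the welfare is at least $m$ and, by (i), nothing is lost. With probability $1-s$, another agent wins. Then the welfare is at least $(1-s)m$ and, by (i), at most $sm$ is lost. Therefore
\begin{align*}
\E[v_{i^*}\mid p]&\;\ge\;sm+(1-s)^2m\;=\;m-s(1-s)m\;\ge\;\tfrac34m,\\
\E[\max\nolimits_i v_i-v_{i^*}\mid p]&\;\le\;s(1-s)m\;\le\;\tfrac14m.
\end{align*}
So $\E[\max_i v_i\mid p]\le\frac43\E[v_{i^*}\mid p]$. Taking expectations gives the welfare guarantee.
\end{proof}

\appendix
\section{Deferred Details}\label{app}

\paragraph{Equation~\eqref{eq:leb}.}
Lebesgue's theorem states that if $f$ is integrable on $(0,1)$, then $z\mapsto\int_0^z f$ has derivative $f(z)$ at almost every $z$ \citep[Theorem~7.11]{R87}. Apply it to $f=s_i\circ Q$, where $Q(z)=\min\{t:B(t)\ge z\}$. For uniform $z$, the variable $t=Q(z)$ is distributed as $p$, and $B(a)<z\le B(t)$ for all $a<t$. The conditional probability in \eqref{eq:leb} is the average of $f$ over $(B(a),B(t)]$. If $t$ is not an atom of $p$, then $B(t)=z$ and $B(a)\uparrow z$, so the average tends to $f(z)=s_i(t)$ for almost every such $z$. At an atom, \eqref{eq:leb} is immediate.

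\paragraph{The conditional guarantee is tight.}
This example is not needed for Theorem~\ref{thm:main}. Like the worst case of \citet{JL23}, it has one strong agent and many weak ones. Let $H(b)=\frac1{2(1-b)}$ on $[0,\frac12]$, let $N\ge2$, and let $\alpha=2-1/N$. The strong agent has value $1$, has bid CDF $H$, and wins all ties. Each of $N$ weak agents has bid CDF $H^{1/N}$, with value $0$ at bid $0$ and value $w=b+(1-b)/\alpha$ at bid $b>0$.

The strong agent earns $\frac12$ from every bid in $[0,\frac12]$. A weak agent with value $w>0$ earns $(w-c)H(c)^\alpha$ from a bid $c\in(0,\frac12]$, and the derivative in $c$ has the sign of $b-c$. She earns nothing by bidding $0$, and nobody gains by bidding above $\frac12$. So this is an equilibrium. At any price $t\in(0,\frac12)$, the highest value is $1$ and the strong agent's share is $\frac12$. The winner's expected value is thus $\frac12+\frac12\bigl(t+(1-t)/\alpha\bigr)$, which tends to $\frac34$ as $t\to0$ and $N\to\infty$.

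\end{document}
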